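\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\bar{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Large Delays in GI/GI/$s$ Queues]{Exact Tail Asymptotics for Delay in a GI/GI/$s$ Queue with Heavy-tailed Job Sizes at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact tail asymptotics of the steady-state waiting time in a first-come-first-served queue whose job sizes are regularly varying with index $\alpha>1$. The result holds for every number of servers $s$, every load $\rho<s$ and every interarrival distribution with finite mean. At a non-integer load, a long delay is caused by $s-\lfloor\rho\rfloor$ big jobs. At an integer load, the arrival of $s-\rho+1$ big jobs competes with the arrival of $s-\rho$ much bigger ones, which leave the other servers critically loaded. For light-tailed interarrival times there is a phase transition at $\alpha=1+1/(s-\rho)$.
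\end{abstract}
\maketitle

\section{Introduction}

In a multiserver queue with heavy-tailed jobs, the tail of the steady-state delay $W$ depends on how many servers must be blocked before the others are overwhelmed. The problem is most delicate when the load $\rho$ is an integer, because the unblocked servers may then be exactly critical. This paper gives an asymptotic equivalent for $\Pr\{W>b\}$ at all loads.

Let $V$ be a generic job size and $T$ a generic interarrival time, with $\E T=1$ and $\E V=\rho<s$. Write
\[
\B(x)=\Pr\{V>x\},\qquad G(x)=\int_x^\infty\B(u)\,du,
\]
and let $\B$ be regularly varying with index $-\alpha<-1$. Whitt \cite{W00} conjectured that $\Pr\{W>b\}$ behaves as a multiple of $G(b)^{s-\lfloor\rho\rfloor}$. For non-integer $\rho$, Foss and Korshunov found the exact asymptotics when $s=2$ \cite{FK06} and the order of magnitude for all $s$ \cite{FK12}, in both cases for wider classes of distributions than ours. Moment conditions at non-integer loads are due to Scheller-Wolf and Vesilo \cite{SV}. Foss \cite{F09} lists the asymptotics for $s=2$, $\rho=1$ as an open problem.

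The closest earlier work, and the sharpest we know at an integer load, is by Blanchet and Murthy \cite{BM}. For $s=2$, $\rho=1$ and $\Pr\{T>x\}=o(\B(x))$, they proved that
\begin{equation}\label{BM}
\Pr\{W>b\}=\begin{cases}
\Theta\big(G(b)^2+G(b^2)\big)&\text{if }\alpha>2,\\
\Theta\big(G(b^\alpha)\big)&\text{if }\alpha<2\text{ and }\B(x)\sim Cx^{-\alpha}.
\end{cases}
\end{equation}
Here $f=\Theta(g)$ means that $f/g$ stays between two positive constants. In the same setting with $\alpha>2$, our result reads
\[
\Pr\{W>b\}\sim\frac{2\alpha-3}{\alpha-2}\,G(b)^2
+\frac{\Gamma(\alpha-\frac12)}{\sqrt\pi}\big(2\operatorname{Var}[V-T]\big)^{\alpha-1}G(b^2).
\]
For $\alpha<2$ it gives an explicit multiple of $G(1/\B(b))$, whatever the slowly varying part of $\B$. It also covers $\alpha=2$: for example, $\B(x)\sim Cx^{-2}$ gives $\Pr\{W>b\}\sim3C^2b^{-2}\log b$.

These formulas are special cases of one theorem, valid for all $s$ and $\rho$, which asks nothing of $T$ beyond a finite mean. At non-integer loads it proves Whitt's conjecture for this class of job sizes and identifies the constant. It includes the range $1\le\rho\le s-1$, where the authors of \cite{FK06} doubted that explicit sharp asymptotics could be found. We do not treat $\alpha=1$, or tails that are not regularly varying.

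Section \ref{S2} states the results and explains them informally. Sections \ref{SLB} and \ref{SUB} prove the lower and upper bounds, by counting the work done while all servers are busy. The appendices contain the random walk estimates and evaluate the constants.

\section{The main result and its intuition}\label{S2}

There are $s\ge1$ servers of unit speed, and jobs start service in order of arrival. Job sizes and interarrival times form two independent i.i.d.\ sequences of nonnegative variables, with $\E T=1$ and $\E V=\rho<s$. The following is assumed throughout.

\begin{assumption}\label{A1}
$\B(x)=x^{-\alpha}L(x)$, where $\alpha>1$ and $L$ is slowly varying.
\end{assumption}

Put
\[
q=\lceil\rho\rceil-1,\quad \eta=\rho-q\in(0,1],\quad d=s-q,\quad m=s-\lfloor\rho\rfloor,\quad \gamma=m(\alpha-1).
\]
Thus $d=m+1$ if $\rho$ is an integer, and $d=m$ otherwise. Let $p(b)=(b\B(b))^d$, and let $\Lambda$ be the measure $\alpha v^{-\alpha-1}\,da\,dv$ on $[0,\infty)\times(0,\infty)$. For $d$ points $(a_i,v_i)$ write $a_*=\min_ia_i$, and define
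\begin{align*}
D&=\Big\{(a_i,v_i)_{i\le d}:\ \sum_{i=1}^d(1+a_i-v_i)^+<\eta a_*-q\Big\},\\
D'&=D\cap\{v_i\ge1+a_i\text{ whenever }a_i>a_*\},\\
c&=\Lambda^d(D)/d!,\qquad c_0=\Lambda^d(D\setminus D')/d!.
\end{align*}
Let $S_n$ be the zero-mean random walk with increments distributed as $X=V-\rho T$, and set
\[
\sigma_y=\inf\{n:S_n>y\},\qquad \tau(y)=\frac{y^2}{\E[X^2\wedge y|X|]}.
\]

\begin{theorem}\label{T1}
Suppose that Assumption \ref{A1} holds, and let $b\to\infty$. If $\rho$ is not an integer, then $0<c<\infty$ and
\begin{equation}\label{NI}
\Pr\{W>b\}\sim c\,(b\B(b))^m.
\end{equation}
If $\rho$ is an integer, then $0<c_0<\infty$ and
\begin{equation}\label{INT}
\Pr\{W>b\}\sim c_0\,(b\B(b))^{m+1}+\frac1{m!}\E\big[G(\sigma_{\rho b})^m;\ \sigma_{\rho b}>\rho b\big].
\end{equation}
The right side of \eqref{INT} is $\Theta(\Phi(b))$, where
\[
\Phi(b)=\B(b)\int_b^{\tau(b)}G(u)^m\,du+G(\tau(b))^m.
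\]
\end{theorem}

The expectation in \eqref{INT} can be evaluated under a condition weaker than the one used in \cite{BM}.

\begin{assumption}\label{A2}
Either $\E T^2<\infty$ or $\Pr\{T>x\}=o(\B(x))$.
\end{assumption}

\begin{theorem}\label{T2}
Suppose that $\rho$ is an integer and that Assumptions \ref{A1} and \ref{A2} hold. Put $y=\rho b$. Then $\Pr\{W>b\}$ is asymptotically equivalent to:
\begin{itemize}
\item[(a)] $c\,(b\B(b))^{m+1}$, with $c<\infty$, if $m\ge2$ and $\alpha>1+1/m$;
\item[(b)] $\frac{2\alpha-3}{\alpha-2}G(y)^2+\frac{\Gamma(\alpha-1/2)}{\sqrt\pi}(2\operatorname{Var}X)^{\alpha-1}G(y^2)$, if $m=1$ and $\alpha>2$;
\item[(c)] $\B(y)\int_y^{\tau(y)}G(u)\,du+G(\tau(y))$, if $m=1$ and $\alpha=2$;
\item[(d)] $\frac1{m!}\B(y)\int_y^{1/\B(y)}G(u)^m\,du$, if $m\ge2$ and $\alpha=1+1/m$;
\item[(e)] $\frac{\kappa}{m!}\,G(1/\B(y))^m$, if $\alpha<1+1/m$.
\end{itemize}
In the last case,
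\[
\kappa=|\Gamma(1-\alpha)|^\gamma\,\frac{\Gamma(1-\gamma)\sin(\pi/\alpha)}{\Gamma(1-\alpha\gamma)\sin(\pi/\alpha-\pi\gamma)},
\]
understood by continuity when $\alpha\gamma=1$.
\end{theorem}

\subsection{Comparison with earlier results in the literature}
For $s-1<\rho<s$, integration turns \eqref{NI} into
\[
\Pr\{W>b\}\sim\frac1{s-\rho}\,G\Big(\frac{\rho b}{\rho-s+1}\Big).
\]
This is the classical formula when $s=1$, and agrees with Theorem 2 of \cite{FK06} when $s=2$. For $s=2$ and $\rho<1$, the set $D$ is the region used to prove Theorem 1 of \cite{FK06}.

Neither side condition of \eqref{BM} can be dropped without changing the answer. If $\alpha<2$ and $L(x)\sim\log x$, then (e) exceeds $G(b^\alpha)$ by a factor of order $(\log b)^{\alpha-1}$. If $\Pr\{T>x\}=\Theta(x^{-r})$ with $1<r<\min(\alpha,2)$, then $\tau(b)=\Theta(b^r)$, and the half-loaded two-server queue has a tail of order $G(b^r)$.

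At an integer load, Theorem \ref{T1} shows that $\E W^r<\infty$ if and only if $\int^\infty b^{r-1}\Phi(b)\,db<\infty$. This answers the moment question of \cite[Section 1.2]{F09} for our class of job sizes. Under Assumption \ref{A2}, the critical exponent is $(\alpha-1)\min\{m+1,m\alpha\}$.

\subsection{Intuitive discussion of Theorem \ref{T1}}
This subsection is heuristic and is not used in the proofs.

\emph{Delays due to overload.} Suppose that $d$ jobs of sizes $v_ib$ arrive at times $-a_ib$. After the last of them, ordinary jobs bring about $\rho a_*b$ units of work by time $0$. By time $b$, the $q$ unblocked servers can clear $q(a_*+1)b$ units, and the server of the $i$th big job can clear $(1+a_i-v_i)^+b$. So a job arriving at time $0$ is still waiting at time $b$ when the configuration lies in $D$. This blocked-server picture comes from \cite{W00,SV,FK06,FK12}; a similar one for fluid queues appears in \cite{ZBM}.

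\emph{Delays due to critical load.} If $\rho$ is an integer, $m$ big jobs leave $\rho$ servers critically loaded. After $n$ arrivals their backlog is distributed roughly as $\max_{j\le n}S_j$, and a delay of $b$ needs a backlog of $\rho b$. The big jobs must therefore be older than $\sigma_{\rho b}$, which is typically of order $\tau(b)$. The chance that $m$ jobs older than $u$ are still in service is about $G(u)^m/m!$. This gives the second term of \eqref{INT}. Blanchet and Murthy \cite{BM} identified this mechanism for $s=2$; a related effect in fluid models is studied in \cite{ZBD}.

The walk may also cross $\rho b$ early, by one jump. The two mechanisms then coincide, and $D'$ is removed so that this case is counted once.

\subsection{Notation and two auxiliary results}
We use Karamata's theorem and Potter's bounds \cite{BGT} freely. In particular $G(x)\sim x\B(x)/(\alpha-1)$, and $\sum_{i\ge0}G(2^ix)^l=O(G(x)^l)$ for $l\ge1$.

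We work with the stationary queue of Loynes \cite{Lo} and number the jobs \emph{backwards}. Job $j\ge0$ arrives at time $-t_j$, where $t_j=T_1+\dots+T_j$. It has size $V_j$ and waits $W_j$. The variable $W_j$ is a function of $(V_i,T_i)_{i>j}$ and has the law of $W=W_0$. We take $X_j=V_j-\rho T_j$ and $S_n=X_1+\dots+X_n$. Job $j$ is in service during
\[
I_j=[\beta_j,\beta_j+V_j),\qquad\beta_j=W_j-t_j.
\]
The times $\beta_j$ are non-increasing in $j$, and no instant lies in more than $s$ of the $I_j$. If $n<j$ and $\beta_n\in I_j$, then jobs $n,\dots,j-1$ all start during $I_j$. Hence
\begin{equation}\label{START}
n<j,\ \beta_n\in I_j\quad\Longrightarrow\quad\sum_{n\le i<j}(V_i\wedge1)\le s(V_j+1).
\end{equation}

Let $\nu=\inf\{n\ge0:W_n=0\}$. On $\{\nu>n\}$, the total workloads $Y_j$ seen on arrival satisfy $0\le Y_0=Y_n+\sum_{j=1}^n(V_j-sT_j)$. Since $Y_n/n\to0$ in probability and $\rho<s$, it follows that $\nu<\infty$ a.s. On $\{W>b\}$, all servers work on jobs $j\ge1$ throughout $[-t_\nu,b)$. From now on, sums and sets of jobs involve only indices $j\ge1$.

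\begin{lemma}\label{LG}
Let $\mu=\E[V\wedge1]$ and $0<\ve<1$. There is a positive $\delta\le\min\{\ve/(2s),\mu/(8s)\}$ such that the event $\Omega_x$ on which
\begin{align}
t_j-t_i&\ge j-i-\ve(j\vee x)&&\text{for all }0\le i\le j,\label{Ga}\\
\sum_{j/2<i<j}(V_i\wedge1)&\ge\mu j/4&&\text{for all }j\ge x,\label{Gb}\\
\sum_{j\le n}V_j\mathbf 1\{V_j\le\delta x\}&\le\rho n+\ve x&&\text{for all }n\le x\label{Gc}
\end{align}
satisfies $\Pr(\Omega_x^c)=O(G(x)^{d+1})$ as $x\to\infty$.
\end{lemma}

Call job $j$ \emph{$x$-big} if $V_j>\delta(j\vee x)$. The number $N$ of $x$-big jobs is a sum of independent indicators, so
\begin{equation}\label{NB}
\E N=O(G(x)),\qquad\Pr\{N\ge l\}\le(\E N)^l=O(G(x)^l).
\end{equation}
If $j\ge x>8s/\mu$ and \eqref{Gb} holds for this $j$, then \eqref{START} gives
\begin{equation}\label{OLD}
\beta_n\in I_j\text{ for some }n\le j/2\quad\Longrightarrow\quad\text{job $j$ is $x$-big},
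\end{equation}
because $V_j\ge\mu j/(4s)-1>\delta j$.

For $K\ge1$, let $U_K=\{(a,v):2v\ge1+(a-K)^+\}$. On $U_K$, the finite measures $(b\B(b))^{-1}\sum_j\Pr\{(j/b,V/b)\in\cdot\}$ converge weakly to $\Lambda$. Indeed, regular variation gives convergence on rectangles, and Karamata's theorem gives tightness. In the $d$-fold product, terms with a repeated index have mass $O(1/b)$. Therefore
\begin{equation}\label{WC}
\frac1{p(b)}\sum_{j_1,\dots,j_d\text{ distinct}}\Pr\big\{(j_i/b,V_{j_i}/b)_{i\le d}\in\cdot\big\}\Longrightarrow\Lambda^d\quad\text{on }U_K^d.
\end{equation}
Define $D_K$ as $D$ with $a_*$ replaced by $a_*\wedge K$. Then $D\cap\{a_*<K\}\subset D_K\subset U_K^d$, and both constants
\[
c_K^-=\Lambda^d(D\cap\{a_*<K\})/d!,\qquad c_K^+=\Lambda^d(D_K)/d!
\]
increase to $c$ as $K\to\infty$.

For integer $\rho$, put $w=G^m$, let $\Psi(b)$ be the second term of \eqref{INT}, and let
\[
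\Psi_K(b)=\E[w(\sigma_{\rho b}\vee Kb)]/m!.
\]
We write $o_K(\Phi)$ for any $R(K,b)$ with $\lim_{K\to\infty}\limsup_{b\to\infty}|R(K,b)|/\Phi(b)=0$.

\begin{lemma}\label{LW}
Let $\rho$ be an integer.
\begin{itemize}
\item[(a)] $\Psi=\Theta(\Phi)$, $\Psi_1=O(\Phi)$, $p=O(\Phi)$ and $Kb\B(b)w(Kb)=o_K(\Phi)$.
\item[(b)] As $\lambda\to1$,
\[
\limsup_{b\to\infty}\ \sup_{K\ge1}\frac{|\E w(\sigma_{\lambda\rho b}\vee Kb)-m!\,\Psi_K(b)|}{\Phi(b)}\longrightarrow0.
\]
\item[(c)] $0<c_0<\infty$, and for either sign,
\[
c_K^\pm p(b)+\Psi_K(b)=c_0p(b)+\Psi(b)+o_K(\Phi).
\]
\end{itemize}
\end{lemma}

Lemmas \ref{LG} and \ref{LW} do not involve the queue. They are proved in Appendix \ref{APA}.

\section{Proof of lower bound}\label{SLB}

We split according to the event $A_K=\{V_j>b\text{ for some }j\le Kb\}$.

\begin{proposition}\label{PL}
For every $K\ge1$,
\begin{equation}\label{L1}
\liminf_{b\to\infty}\Pr\{W>b,A_K\}/p(b)\ge c_K^-.
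\end{equation}
If $\rho$ is an integer, then also
\begin{equation}\label{L2}
\Pr\{W>b,A_K^c\}\ge\Psi_K(b)-o_K(\Phi).
\end{equation}
\end{proposition}

The proof uses the rough bound $\Pr\{W>b\}=o(G(b)^{d-1})$ of Lemma \ref{LR} below, which does not depend on this section.

\medskip\noindent\textbf{Case 1: overload.} Fix $M>1$, put $\ve=1/(4sM)$, and let
\[
Q=\Big\{a_*<K,\ \max_ia_i<M,\ \eta a_*-q-\sum_i(1+a_i-v_i)^+>1/M\Big\}.
\]
This is an open subset of $U_K^d$ on which every $v_i>1$. For a set $\cJ$ of $d$ indices below $Mb$, let $H_\cJ$ be the event that
\begin{itemize}
\item[1)] $(j/b,V_j/b)_{j\in\cJ}\in Q$;
\item[2)] for all $n\le Mb$, we have $t_n\le n+\ve b$ and $\sum_{j\le n,\,j\notin\cJ}V_j\ge\rho n-\ve b$, and also $V_n\le\ve b$ unless $n\in\cJ$.
\end{itemize}
These events are disjoint and lie in $A_K$. Condition 2) is independent of 1). By the law of large numbers, its probability tends to one uniformly in $\cJ$. So \eqref{WC} gives
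\[
\liminf_{b\to\infty}\Pr\Big(\bigcup_\cJ H_\cJ\Big)\Big/p(b)\ge\Lambda^d(Q)/d!.
\]
Since $W_j$ and $V_j$ are independent, the probability that some $j\le Mb$ has both $V_j>b$ and $W_j>\ve b$ is at most $Mb\B(b)\Pr\{W>\ve b\}=o(p(b))$. We may therefore assume on $H_\cJ$ that $W_j\le\ve b$ for $j\in\cJ$.

Suppose that $W\le b$ on this event. Let $n=\min\cJ$ and $J=[-t_n,b)$. All jobs $j<n$ start by time $b$, and at most $s$ of them are unfinished then. Together they receive at least $\rho n-(s+1)\ve b$ units of service during $J$. For $j\in\cJ$,
\[
|J\setminus I_j|\le(\beta_j+t_n)^++(b-\beta_j-V_j)^+\le2\ve b+(b+j-V_j)^+.
\]
The total service given during $J$ is at most $s|J|$, and $|J|\le n+b+\ve b$. Hence
\[
\eta n-qb-\sum_{j\in\cJ}(b+j-V_j)^+\le(s+1+2d+q)\ve b\le b/M,
\]
contrary to 1). Thus $W>b$. Letting $M\to\infty$ proves \eqref{L1}.

\medskip\noindent\textbf{Case 2: critical load.} Let $\rho$ be an integer, $0<\ve<1$ and $K\ge1/\ve$. Consider the stopping times $\sigma=\sigma_{(1+\ve)\rho b}$ and $z=\sigma\vee\lceil Kb\rceil$ of the sequence $(V_j,T_j)_{j\ge1}$. They are finite because the walk oscillates. Let $H$ be the event that
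\begin{itemize}
\item[1)] $A_K$ fails, and no job $j\le z$ is $b$-big;
\item[2)] the inequality in \eqref{Gb} holds for $b\le j\le z$;
\item[3)] $t_z\le(1+\ve)z$.
\end{itemize}
Let $H'$ be the event that at least $m$ jobs $j>z$ have $V_j>t_j+b$.

We claim that $W>b$ on $H\cap H'$ when $b$ is large. Otherwise $\beta_0\le b$. A job $j\le\sigma$ that is unfinished at time $b$ then has $\beta_0\in I_j$. By \eqref{OLD} it has $j<b$, and so $V_j\le\delta b$. There are at most $s$ such jobs. The jobs in $H'$ occupy $m$ servers throughout $[\beta_\sigma,b)$, which leaves $\rho$ servers. Therefore
\[
\sum_{j\le\sigma}V_j\le\rho(b-\beta_\sigma)+s\delta b\le\rho(b+t_\sigma)+\ve b.
\]
This contradicts $S_\sigma>(1+\ve)\rho b$ and proves the claim.

The event $H$ is determined by the first $z$ pairs $(V_j,T_j)$. Condition on these pairs, and assume $H$. With probability tending to one uniformly, $t_j\le(1+2\ve)j$ for all $j>z$, and then $t_j+b\le(1+3\ve)j$. The events $\{V_j>(1+3\ve)j\}$, $j>z$, are independent of each other and of the interarrival times. Their probabilities have sum $\Sigma\sim(1+3\ve)^{-\alpha}G(z)\to0$, and the largest is $o(\Sigma)$. So at least $m$ of them occur with probability $(1+o(1))\Sigma^m/m!$. It follows that
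\[
\Pr\{W>b,A_K^c\}\ge(1-o(1))(1+3\ve)^{-\alpha m}\,\E[w(z);H]/m!.
\]

It remains to remove $H$. By \eqref{NB} and Lemma \ref{LG}, failure of 1) or 2) contributes at most $C_\ve Kb\B(b)w(Kb)=o_K(\Phi)$ to $\E w(z)$. Failure of 3) implies the event $F=\{t_n>(1+\ve)n\text{ for some }n\ge b\}$, which is increasing in the $T_j$. For fixed job sizes, $w(z)$ is non-increasing in the $T_j$. A bounded increasing function and a bounded decreasing function of independent variables have nonpositive covariance (Harris's inequality; see \cite{EPW}). Hence
\[
\E[w(z);F]\le\Pr(F)\,\E w(z)=o(\Phi(b)),
\]
by the strong law and Lemma \ref{LW}(a). Now let $b\to\infty$, then $K\to\infty$, then $\ve\to0$. Lemma \ref{LW}(b) yields \eqref{L2}.\qed

\section{Proof of upper bound}\label{SUB}

Here we split according to the size of $\nu$.

\begin{proposition}\label{PU}
For every $K>\max\{1,q/\eta\}$,
\begin{equation}\label{U1}
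\limsup_{b\to\infty}\Pr\{W>b,\ \nu\le Kb\}/p(b)\le c_K^+.
\end{equation}
If $\rho$ is an integer, then also
\begin{equation}\label{U2}
\Pr\{W>b,\ \nu>Kb\}\le\Psi_K(b)+o_K(\Phi).
\end{equation}
\end{proposition}

The proof has four parts. Part 1) derives a work balance and uses it to show that big jobs rarely wait long. Part 2) proves \eqref{U1}. Part 3) shows that a large $\nu$ forces a crossing by a random walk that is independent of the big jobs. Part 4) sums over scales to obtain \eqref{U2}.

\subsection*{Part 1) A work balance and some rough bounds}
Fix $\ve$, let $x$ be large, and let $\cB$ be the set of $x$-big jobs, so that $N=|\cB|$. For $b\ge0$ put
\[
J=[-t_\nu,b),\qquad\cR=\{j>\nu:\ j\notin\cB,\ \beta_\nu\in I_j\}.
\]

\begin{lemma}\label{LB}
On $\Omega_x\cap\{W>b,\ \nu\le x\}$ we have $|\cR|\le s$, $\cR\subset(\nu,2x]$, and
\begin{equation}\label{FINE}
(s-N)(t_\nu+b)+\sum_{j\in\cB}|J\setminus I_j|\le\sum_{j\le\nu,\,j\notin\cB}V_j+\sum_{j\in\cR}V_j.
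\end{equation}
If also $N\le s$, then
\begin{equation}\label{BAL}
(s-N-\rho)\nu+(s-N)b+\sum_{j\in\cB}|J\setminus I_j|\le(s+2)\ve x.
\end{equation}
\end{lemma}

\begin{proof}
At most $s$ service intervals contain $\beta_\nu$, and \eqref{OLD} excludes $j>2x$ from $\cR$. All servers are busy during $J$, so $s|J|=\sum_j|I_j\cap J|$. A job $j>\nu$ starts by time $\beta_\nu=-t_\nu$, so it contributes only if $\beta_\nu\in I_j$. This gives \eqref{FINE}. By \eqref{Gc}, its right side is at most $\rho\nu+\ve x+2s\delta x\le\rho\nu+2\ve x$. Finally, $t_\nu\ge\nu-\ve x$ by \eqref{Ga}.
\end{proof}

\begin{lemma}\label{LR}
$\Pr\{\nu>x\}=O(G(x)^m)$ and $\Pr\{W>b\}=o(G(b)^{d-1})$.
\end{lemma}

\begin{proof}
If $N<m$, then $s-N-\rho\ge\lfloor\rho\rfloor+1-\rho>0$. For small $\ve$, \eqref{BAL} with $b=0$ then rules out $x/2<\nu\le x$. So $\Pr\{x/2<\nu\le x\}=O(G(x)^m)$ by \eqref{NB} and Lemma \ref{LG}. Dyadic summation gives the first bound.

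If $N<d$, then $s-N\ge\lceil\rho\rceil$, and \eqref{BAL} gives $b\le(s+2)\ve x$. This is false for $x=Kb$ and $\ve<1/((s+2)K)$. So $\Pr\{W>b,\nu\le Kb\}=O(G(b)^d)$ for each $K$. Since $m\ge d-1$, we obtain
\[
\limsup_{b\to\infty}\Pr\{W>b\}/G(b)^{d-1}\le CK^{-\gamma}
\]
with $C$ independent of $K$. Let $K\to\infty$.
\end{proof}

Let $\Omega_x^*=\Omega_x\cap\{W_j\le\ve x\text{ for all }j\in\cB\}$. As $W_j$ is independent of $V_j$,
\begin{equation}\label{LATE}
1-\Pr(\Omega_x^*)\le\Pr(\Omega_x^c)+\Pr\{W>\ve x\}\,\E N=o(G(x)^d).
\end{equation}
On $\Omega_x^*\cap\{\nu\le x\}$, inequality \eqref{Ga} shows that every $j\in\cB$ satisfies
\begin{equation}\label{POS}
(\beta_j+t_\nu)^+\ge(\nu-j)^+-\ve x,\qquad-\beta_j\ge(1-\ve)j-2\ve x.
\end{equation}
We also note that if $|J\setminus I_j|<|J|$, then
\begin{equation}\label{GAP}
|J\setminus I_j|=(\beta_j+t_\nu)^++(b-\beta_j-V_j)^+.
\end{equation}

\subsection*{Part 2) The contribution of $\nu\le Kb$}
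Take $x=Kb$ and $\ve\le1/(14sK)$, and suppose that $W>b$ and $\nu\le x$. By \eqref{NB} and \eqref{LATE}, we may assume $\Omega_x^*$ and $N\le d$ at a cost of $o(p(b))$. As in Lemma \ref{LR}, $N<d$ is impossible. So $N=d$, and \eqref{BAL} becomes
\[
\sum_{j\in\cB}|J\setminus I_j|\le\eta\nu-qb+(s+2)\ve x.
\]
The right side is less than $\nu-\ve x+b\le|J|$, so \eqref{GAP} applies. Use the first bound of \eqref{POS} for $j_*=\min\cB$, and the second for every $j\in\cB$. Since $\eta\nu-(\nu-j_*)^+\le\eta(j_*\wedge x)$, we get
\[
\sum_{j\in\cB}\big(b+(1-\ve)j-V_j\big)^+\le\eta(j_*\wedge x)-qb+6s\ve x.
\]
Thus $(j/b,V_j/b)_{j\in\cB}$ belongs to the closed symmetric set
\[
F_\ve=\Big\{\sum_i\big(1+(1-\ve)a_i-v_i\big)^+\le\eta(a_*\wedge K)-q+6s\ve K\Big\}.
\]
On $F_\ve$ we have $v_i\ge1+(1-\ve)(a_i-K)^+-7s\ve K$, so $F_\ve\subset U_K^d$. By \eqref{WC}, the left side of \eqref{U1} is at most $\Lambda^d(F_\ve)/d!$.

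As $\ve\downarrow0$, the sets $F_\ve$ decrease to the union of $D_K$ and the set where equality holds in its definition. The latter set is null. Indeed, if a summand is positive, equality determines the corresponding $v_i$; if none is, it forces $a_*=q/\eta$. This proves \eqref{U1}.

\subsection*{Part 3) Reduction to a random walk crossing}
Now let $\rho$ be an integer. Fix $\ve\le1/(44s)$ and $M>1$, and put
\[
\lambda=1-22s\ve,\qquad\ell=\lceil4sMb/\mu\rceil.
\]
Take $K$ so large that $\ell\le\ve Kb$ for large $b$. If $\nu>Kb$, then $x/2<\nu\le x$ for some $x$ in $\mathcal X=\{2^iKb:i\ge1\}$. By \eqref{NB} and \eqref{LATE}, the probability that $\Omega_x^*$ fails or $N>m$ for some $x\in\mathcal X$ is at most
\begin{equation}\label{DISC}
C_\ve\sum_{x\in\mathcal X}G(x)^{m+1}\le C'_\ve\,G(Kb)^{m+1}=o_K(\Phi).
\end{equation}
So consider the event $\Omega_x^*\cap\{N\le m,\ W>b,\ x/2<\nu\le x\}$. On it, \eqref{BAL} forces $N=m$ and $|J\setminus I_j|\le(s+2)\ve x<|J|$ for $j\in\cB$. By \eqref{POS} and \eqref{GAP}, these jobs satisfy
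\[
j\ge\nu-(s+3)\ve x,\qquad V_j\ge(1-\ve)j-(s+4)\ve x.
\]
Consequently
\begin{equation}\label{BLOCK}
j\ge\lambda\nu\ge x/4\quad\text{and}\quad V_j>\lambda j\qquad\text{for all }j\in\cB.
\end{equation}

The jobs in $\cR$ may have sizes of order $b$ or more, so they cannot simply be dropped from \eqref{FINE}. We absorb them into the walk. Call an index $j>\ell$ \emph{irregular} if $V_j>Mb$, or if $V_j>\ve b$ and one of the following fails:
\begin{itemize}
\item[(i)] $\sum_{j-\ell\le i<j}(V_i\wedge1)>s(Mb+1)$;
\item[(ii)] $V_i\le\ve b$ for $j-\ell\le i<j$;
\item[(iii)] $S_j-V_j-S_n\ge-\ve b$ for $j-\ell\le n<j$.
\end{itemize}
These conditions do not involve $V_j$. By the law of large numbers, they hold with probability tending to one. Hence, for large $b$,
\begin{equation}\label{IRR}
\Pr\{j\text{ is irregular}\}\le\B(Mb)+o(\B(\ve b))\le2M^{-\alpha}\B(b).
\end{equation}

Let $(\tilde V_j)$ be an independent copy of $(V_j)$. For a finite set $\cJ$, obtain $V^\cJ$ from $(V_j)$ by substituting $\tilde V_j$ for $V_j$ at each $j\in\cJ$. Define $S^\cJ$, $\sigma^\cJ$ and $\cJ$-irregularity from $(V_j^\cJ,T_j)_{j\ge1}$. For fixed $\cJ$, this sequence has the original law and is independent of $(V_j)_{j\in\cJ}$.

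\begin{lemma}\label{LC}
On the event under consideration, either some $j\in(\ell,2x]$ is $\cB$-irregular, or $\sigma^\cB_{\lambda\rho b}\le(1+\ve)\nu$.
\end{lemma}

\begin{proof}
Since $s-N=\rho$ and $\tilde V_j\ge0$, \eqref{FINE} gives $S^\cB_\nu+\sum_{j\in\cR}V_j\ge\rho b$. If every job in $\cR$ has size at most $\ve b$, then $S_\nu^\cB\ge(\rho-s\ve)b>\lambda\rho b$.

Otherwise, let $j$ be the largest index in $\cR$ with $V_j>\ve b$. Then $\ell<j\le2x$ and $V_j^\cB=V_j$. Suppose that $j$ is not $\cB$-irregular, so that $V_j\le Mb$. Big jobs have size above $1$, so $V_i^\cB\wedge1\le V_i\wedge1$ for all $i$. Thus (i) and \eqref{START} imply $j-\nu<\ell\le\ve\nu$. By (ii) and the choice of $j$, every other job in $\cR$ has size at most $\ve b$. By (iii),
\[
S_j^\cB\ge S_\nu^\cB+V_j-\ve b\ge(\rho-s\ve)b>\lambda\rho b.\qedhere
\]
\end{proof}

\subsection*{Part 4) Summation over scales}
We bound each alternative of Lemma \ref{LC} by summing over the possible values $\cJ$ of $\cB$.

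By \eqref{BLOCK}, \eqref{IRR} and independence, the first has probability at most
\[
\sum_{x\in\mathcal X}\Big(\sum_{j\ge x/4}\B(j/2)\Big)^m\min\{1,4xM^{-\alpha}\B(b)\}.
\]
The first factor is $O(w(x))$. Write $\tau=\tau(b)$, and note that $\tau\B(b)=O(1)$ by \eqref{TAU} below. The ranges $x\le\tau$, $\tau<x\le M\tau$ and $x>M\tau$ contribute at most constant multiples of
\[
M^{-\alpha}\B(b)\int_b^\tau w(u)\,du,\qquad M^{1-\alpha}w(\tau),\qquad w(M\tau)\sim M^{-\gamma}w(\tau).
\]
As $\gamma\ge\alpha-1$, the total is at most $CM^{1-\alpha}\Phi(b)$ for large $b$, with $C$ independent of $\ve$, $M$ and $K$.

In the second alternative, \eqref{BLOCK} gives $\min\cB\ge\lambda^2(\sigma^\cB_{\lambda\rho b}\vee Kb)$ and $V_j>\lambda j$ for $j\in\cB$. These conditions do not mention $x$, so we treat all scales at once. With $z=\sigma_{\lambda\rho b}\vee Kb$, the probability is at most
\begin{align*}
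\sum_{|\cJ|=m}\Pr\{\min\cJ\ge\lambda^2z\}\prod_{j\in\cJ}\B(\lambda j)
&\le\frac1{m!}\E\Big[\Big(\sum_{j\ge\lambda^2z}\B(\lambda j)\Big)^m\Big]\\
&\le(1+o(1))\,\lambda^{-3\alpha m}\,\frac{\E w(z)}{m!}.
\end{align*}
Add these two bounds to \eqref{DISC}. Let $b\to\infty$, then $K\to\infty$, and finally $M\to\infty$ and $\ve\to0$. Lemma \ref{LW}(a) and (b) give \eqref{U2}, and Proposition \ref{PU} is proved.\qed

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\rho$ is not an integer, so that $\eta<1$ and $m=d$. The set $D$ is open and nonempty, and $v_i>1+(1-\eta)a_i$ on it. Hence $0<c<\infty$. By \eqref{L1}, \eqref{U1} and Lemma \ref{LR}, all limit points of $\Pr\{W>b\}/p(b)$ lie in $[c_K^-,\,c_K^++CK^{-\gamma}]$. Letting $K\to\infty$ gives \eqref{NI}.

If $\rho$ is an integer, Propositions \ref{PL} and \ref{PU} and Lemma \ref{LW}(c) show that $\Pr\{W>b\}-c_0p(b)-\Psi(b)=o_K(\Phi)$. The left side does not depend on $K$, so it is $o(\Phi(b))$. Lemma \ref{LW}(a) finishes the proof.
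\end{proof}

\appendix
\section{Estimates for zero-mean random walks}\label{APA}

The function $\tau$ is a variant of Pruitt's scale \cite{Pr}, and the techniques in the next lemma are classical. We include the proof because the left tail of $X$ is arbitrary. We have $\Pr\{X>y\}\sim\B(y)$, and the definition of $\tau$ gives
\begin{equation}\label{TAU}
u\tau(y)\le\tau(uy)\le u^2\tau(y)\ \ (u\ge1),\qquad\frac{\tau(y)}y\to\infty,\qquad\tau(y)\Pr\{X>y\}\le1.
\end{equation}
For any random walk with increments $\xi_j$ and running maximum $M_n$, any $u>0$ and any integer $r\ge1$,
\begin{equation}\label{LAD}
\Pr\Big\{M_n>2ru,\ \max_{j\le n}\xi_j\le u\Big\}\le\Pr\{M_n>u\}^r.
\end{equation}
To see this, stop the walk each time it has risen by more than $u$ since the previous stop. On the event in question each rise is at most $2u$, so $r$ stops occur by time $n$. Now apply the strong Markov property.

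\begin{lemma}\label{LA}
\begin{itemize}
\item[(a)] $\Pr\{\max_{j\le n}|S_j|>y\}\le4n/\tau(y)$.
\item[(b)] Let $e_y(u)=\Pr\{\sigma_y\le u\}-u\B(y)$. For $\ve>0$ and an integer $r\ge1$, there is $C$ such that, for all large $y$ and all integers $n\ge1$,
\[
|e_y(n)|\le\big(\ve+Cn/\tau(y)\big)\,n\B(y)+C\big(n/\tau(y)\big)^r.
\]
\item[(c)] The variables $\sigma_y/\tau(y)$ are tight as $y\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split each increment according to whether $|X_j|\le y$, and centre both parts. At level $y/2$, apply Kolmogorov's inequality to the bounded parts and Markov's inequality to the sum of the absolute values of the others.

(b) Let $0<h\le1$. If $\max_{i<j}|S_i|\le hy$ and $X_j>(1+h)y$, then $\sigma_y=j$. So
\begin{equation}\label{ONE}
\Pr\{\sigma_y=j\}\ge\big(1-4j/\tau(hy)\big)\Pr\{X>(1+h)y\}.
\end{equation}
Conversely, suppose that $\sigma_y\le n$, and consider the largest of the first $n$ increments. It exceeds $(1-h)y$, or is at most $y/(2r)$, or lies in between. In the last case, the walk with this increment deleted exceeds $hy$. By (a) and \eqref{LAD},
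\[
\Pr\{\sigma_y\le n\}\le n\B((1-h)y)+\Big(\frac{4n}{\tau(y/(2r))}\Big)^r+n\B\Big(\frac y{2r}\Big)\frac{4n}{\tau(hy)}.
\]
Take $h$ small and use \eqref{TAU}.

(c) Let $y$ be large, and let $\chi$ be the exit time of the walk from $[-y,y]$. It has finite mean. Before the exit, any step above $2y$ causes an upward exit, so $\Pr\{S_\chi>y\}\ge\E\chi\,\Pr\{X>2y\}$. Karamata's theorem gives $\E(X-2y)^+\le Cy\Pr\{X>2y\}$. Since $\E S_\chi=0$,
\[
y\le\E|S_\chi|=2\E S_\chi^+\le6y\Pr\{S_\chi>y\}+2\E\chi\,\E(X-2y)^+\le C_1y\Pr\{S_\chi>y\}.
\]
Thus $\Pr\{S_\chi>y\}\ge1/C_1$ and $\E|S_\chi|\le C_1y$.

The function $f(u)=\sqrt{1+u^2}$ satisfies $f(u+h)-f(u)-f'(u)h\ge c_1(h^2\wedge|h|)$ for $|u|\le1$, all $h$ and some $c_1>0$. Summing along $S_j/y$ up to time $\chi$ gives
\[
c_1\E\chi/\tau(y)\le\E f(S_\chi/y)-1\le C_1.
\]

Now run the walk in stages until it exceeds $y$. A stage that starts at distance $y'\ge y$ below this level ends when the walk has moved by more than $y'$. It succeeds with probability at least $1/C_1$. Its mean duration is at most $C(y'/y)^2\tau(y)$, and the next distance has mean at most $(1+C_1)y'$. So the number of stages has a geometric tail. By Markov's inequality, the duration of any fixed number of stages, divided by $\tau(y)$, is tight.
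\end{proof}

\begin{proof}[Proof of Lemma \ref{LG}]
By Chernoff's bound for lower tails of sums of nonnegative variables, each inequality in \eqref{Ga} and \eqref{Gb} fails with probability at most $e^{-c_2(j\vee x)}$, for some $c_2>0$ and large $x$. The sum of these bounds is exponentially small in $x$.

For \eqref{Gc}, fix $1<k<\min(\alpha,2)$. Lemma \ref{LA}(a), applied to the increments $V_j-\rho$, shows that their partial sums exceed $\delta x$ by time $x$ with probability $O(x^{1-k})$. Apply \eqref{LAD} to the smaller increments $V_j\mathbf 1\{V_j\le\delta x\}-\rho$, with $u=\delta x$ and $r=\lfloor\ve/(2\delta)\rfloor$. Then \eqref{Gc} fails with probability $O(x^{(1-k)r})$, which is $O(G(x)^{d+1})$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LW}]
Write $\tau=\tau(b)$. The function $|w'|=mG^{m-1}\B$ is non-increasing, $|w'(u)|\sim\gamma w(u)/u$, and
\begin{equation}\label{IBP}
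\E w(\sigma_y\vee z)=\int_z^\infty\Pr\{\sigma_y\le u\}\,|w'(u)|\,du.
\end{equation}
Let $b/2\le y\le2\rho b$ and $0<\theta<1$. Apply Lemma \ref{LA}(b) with $r>\gamma$, followed by Karamata's theorem. For large $b$, this bounds $\int_b^{\theta\tau}|e_yw'|$ by $(C\ve+C_\ve\theta+C_\ve\theta^{r-\gamma})\Phi(b)$. Hence
\begin{equation}\label{KEY}
\lim_{\theta\to0}\limsup_{b\to\infty}\sup_{b/2\le y\le2\rho b}\frac1{\Phi(b)}\int_b^{\theta\tau}|e_y(u)w'(u)|\,du=0.
\end{equation}

(a) Splitting \eqref{IBP} at $\theta\tau$ for a fixed small $\theta$ gives $\Psi\le\Psi_1=O(\Phi)$. By \eqref{ONE} with $h=1$,
\[
m!\,\Psi(b)\ge\tfrac12\Pr\{X>2\rho b\}\sum_{\rho b<j\le\tau/8}w(j)=\Theta\Big(\B(b)\int_b^\tau w\Big).
\]
By Lemma \ref{LA}(a) and (c), there is $M$ with $\Pr\{\rho b<\sigma_{\rho b}\le M\tau\}\ge1/2$ for large $b$. So also $m!\,\Psi(b)\ge w(M\tau)/2$, and $\Psi=\Theta(\Phi)$. Next, since $\tau/b\to\infty$,
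\[
\liminf_{b\to\infty}\frac{\Phi(b)}{b\B(b)w(b)}\ge\int_1^\infty u^{-\gamma}\,du.
\]
This gives $p=O(\Phi)$. It also shows that $\limsup_bKb\B(b)w(Kb)/\Phi(b)$ is zero if $\gamma\le1$, and at most $(\gamma-1)K^{1-\gamma}$ if $\gamma>1$.

(b) Let $y<y'$ be the levels $\rho b$ and $\lambda\rho b$ in increasing order, and let $h=y'-y$. By \eqref{IBP}, the numerator is at most
\[
\int_b^\infty\big(\Pr\{\sigma_y\le u\}-\Pr\{\sigma_{y'}\le u\}\big)|w'(u)|\,du.
\]
The range $u\le\theta\tau$ contributes at most $C|1-\lambda|\Phi(b)$ for large $b$, plus two errors controlled by \eqref{KEY}. The difference $\sigma_{y'}-\sigma_y$ is stochastically dominated by $\sigma_h$, so the range $u>\theta\tau$ contributes
\[
\E\big[w(\sigma_y\vee\theta\tau)-w(\sigma_{y'}\vee\theta\tau)\big]\le C_\theta\,w(\tau)\,\E[1\wedge(\sigma_h/\tau)].
\]
For $\lambda$ near $1$, \eqref{TAU} gives $\tau(h)\le|1-\lambda|\rho\tau$. By Lemma \ref{LA}(c), the last expectation vanishes as $b\to\infty$ and then $\lambda\to1$. Finally let $\theta\to0$.

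(c) Put $g(u)=u^{1-\alpha}/(\alpha-1)$. Ties among the $a_i$ form a null set. Denote by $(a,v)$ the pair with $a=a_*$, label the others $1,\dots,m$, and put $h_i=(1+a_i-v_i)^+$. The inequality defining $D$ becomes
\[
\min\{v,a+1\}>\rho+h_1+\dots+h_m.
\]
Outside $D'$ some $h_i$ is positive, say $h_1$. Given $a$, the pairs with $a_1>a$ and $h_1\in dh$ have measure $(a+1-h)^{-\alpha}dh$. Each further pair satisfies $v_i>\rho+a_i-a$, a set of measure $g(\rho)$. Therefore
\begin{equation}\label{C0}
0<c_0\le\frac{g(\rho)^{m-1}}{(m-1)!}\int_0^\infty\!\!\int_{\rho+h-1}^\infty\frac{da\,dh}{(\rho+h)^\alpha(a+1-h)^\alpha}=\frac{g(\rho)^{m+1}}{(m-1)!},
\end{equation}
and the upper bound is attained when $m=1$.

On $D'$ we have $a>\rho-1$ and $v>\rho$, and each other pair ranges over a set of measure $g(a+1)$. For $K>\rho$, intersecting with $D_K$ replaces $v>\rho$ by $v>\rho+(a-K)^+$. So, as $K\to\infty$,
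\begin{equation}\label{CK}
c_K^\pm=c_0+\frac{\rho^{-\alpha}}{m!}\int_\rho^Kg(u)^m\,du+o(1).
\end{equation}
Write $\sigma=\sigma_{\rho b}$. For fixed $u$, Lemma \ref{LA}(b) with $r>\alpha+1$ applies at $n=\lfloor ub\rfloor$, but its last term need not be negligible when $\tau(b)/b$ grows slowly. We therefore bound the probability in \eqref{LAD} directly. Choose $A$ with $\rho u\,\E(T-A)^+<1/(4r)$. Replacing $T_j$ by $T_j\wedge A$ raises the walk and adds less than $b/(4r)$ to its mean by time $ub$. By Lemma \ref{LA}(a) for the centred version, $\Pr\{\max_{j\le ub}S_j>\rho b/(2r)\}=O(b^{1-k})$ for $1<k<\min(\alpha,2)$. With $r$ large enough, the $r$th power of this is $o(b\B(b))$, and the proof of Lemma \ref{LA}(b) gives
\begin{equation}\label{LIN}
\Pr\{\sigma\le ub\}\sim u\rho^{-\alpha}b\B(b).
\end{equation}
Since $w(ub)\sim g(u)^m(b\B(b))^m$ uniformly on $[\rho,K]$,
\begin{align*}
m!\,(\Psi(b)-\Psi_K(b))&=\E[w(\sigma);\ \rho b<\sigma\le Kb]-w(Kb)\Pr\{\sigma\le Kb\}\\
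&=p(b)\rho^{-\alpha}\int_\rho^Kg(u)^m\,du+o_K(\Phi),
\end{align*}
where we used (a). Comparison with \eqref{CK} proves (c).
\end{proof}

\section{Proof of the explicit formulas}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\alpha\ge2$, Assumption \ref{A2} makes $\E[X^2;|X|\le y]$ slowly varying, and $\tau(y)\sim y^2/\E[X^2;|X|\le y]$. In this case put $n=\tau(y)$, and let $Z$ be standard Brownian motion. If $\alpha<2$, then $\Pr\{X<-y\}=o(\B(y))$. In this case put $n=1/\B(y)=\Theta(\tau(y))$, and let $Z$ be the centred stable process with L\'evy measure $\alpha v^{-\alpha-1}dv$ on $(0,\infty)$.

In both cases, $S_{\lfloor nt\rfloor}/y$ converges weakly to $Z(t)$ in the Skorokhod space \cite[Chapter 4]{W02}. Hence $\sigma_y/n$ converges in law to $\zeta=Z_*^{-\min(\alpha,2)}$, where $Z_*=\sup_{t\le1}Z(t)$. Integration by parts gives
\[
\E[w(\sigma_y);\ y<\sigma_y\le\theta n]=\B(y)\int_y^{\theta n}w+\big[we_y\big]_y^{\theta n}+\int_y^{\theta n}e_y|w'|.
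\]
The last integral is controlled by \eqref{KEY}, and the boundary term at $y$ by \eqref{LIN}. For the boundary term at $\theta n$, use Lemma \ref{LA}(b) with $r>\gamma$ and the inequality $uw(u)\le2\int_{u/2}^uw$. So, for continuity points $\theta$ of the law of $\zeta$,
\begin{equation}\label{EXP}
m!\,\Psi(b)=\B(y)\int_y^{\theta n}w(u)\,du+w(n)\,\E[\zeta^{-\gamma};\zeta>\theta]+R,
\end{equation}
where $\lim_{\theta\to0}\limsup_{b\to\infty}|R|/\Phi(b)=0$. We insert this in \eqref{INT}.

\emph{Case $\gamma>1$.} The first term of \eqref{EXP} is equivalent to $\B(y)yw(y)/(\gamma-1)$. By \eqref{CK}, $c$ is finite, and this term divided by $m!$ combines with $c_0p(b)$ to give $cp(b)$. If $m\ge2$, then $m\min(\alpha,2)>m+1$, so $w(n)=o(p(b))$. This proves (a). If $m=1$, \eqref{C0} gives $c_0p(b)\sim G(y)^2$, and the first term is equivalent to $\frac{\alpha-1}{\alpha-2}G(y)^2$. Also $n\sim y^2/\operatorname{Var}X$, and the reflection principle gives $\E\zeta^{-\gamma}=2^{\alpha-1}\Gamma(\alpha-\frac12)/\sqrt\pi$. This proves (b).

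\emph{Case $\gamma=1$.} Here $uw(u)$ is slowly varying and $n/y\to\infty$. So $yw(y)$, $nw(n)$ and $\int_{\theta n}^nw$ are all $o(\int_y^nw)$. In particular $p(b)$ is negligible. If $m=1$, then $\alpha=2$ and $\E\zeta^{-1}=1$, which proves (c). If $m\ge2$, then $w(n)=\B(y)nw(n)$ is negligible too, which proves (d).

\emph{Case $\gamma<1$.} Here $\alpha<2$ and $p(b)=o(w(n))$. The first term of \eqref{EXP} is equivalent to $\theta^{1-\gamma}w(n)/(1-\gamma)$. Letting $\theta\to0$ proves (e) with $\kappa=\E Z_*^{\alpha\gamma}$, which is finite because $\alpha\gamma<\alpha$.

To compute $\kappa$, put $\hat Z=|\Gamma(1-\alpha)|^{-1/\alpha}Z$, so that $\E e^{-u\hat Z(t)}=e^{tu^\alpha}$. The supremum of $\hat Z$ up to an independent unit exponential time has Laplace transform $(u-1)/(u^\alpha-1)$ \cite[Section VII.1]{Be}. By scaling, for $0<h<\alpha-1$,
\[
\Gamma(h)\,\Gamma\Big(1-\frac h\alpha\Big)\E\hat Z_*^{-h}=\int_0^\infty u^{h-1}\frac{u-1}{u^\alpha-1}\,du=\frac\pi\alpha\Big(\cot\frac{\pi h}\alpha-\cot\frac{\pi(h+1)}\alpha\Big).
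\]
The reflection formula for $\Gamma$ turns this into
\[
\E\hat Z_*^{-h}=\frac{\Gamma(1+h/\alpha)\sin(\pi/\alpha)}{\Gamma(1+h)\sin(\pi(1+h)/\alpha)}.
\]
Analytic continuation to $h=-\alpha\gamma$ gives the stated value of $\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BM} J. Blanchet and K. Murthy. Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes. arXiv:1502.04431 (2015).
\bibitem{EPW} J. D. Esary, F. Proschan and D. W. Walkup. Association of random variables, with applications. \emph{Ann. Math. Statist.} 38 (1967), 1466--1474.
\bibitem{F09} S. Foss. Some open problems related to stability. arXiv:0909.0462 (2009).
\bibitem{FK06} S. Foss and D. Korshunov. Heavy tails in multi-server queue. \emph{Queueing Systems} 52 (2006), 31--48.
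\bibitem{FK12} S. Foss and D. Korshunov. On large delays in multi-server queues with heavy tails. \emph{Math. Oper. Res.} 37 (2012), 201--218.
\bibitem{Lo} R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.
\bibitem{Pr} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.
\bibitem{SV} A. Scheller-Wolf and R. Vesilo. Structural interpretation and derivation of necessary and sufficient conditions for delay moments in FIFO multiserver queues. \emph{Queueing Systems} 54 (2006), 221--232.
\bibitem{W00} W. Whitt. The impact of a heavy-tailed service-time distribution upon the M/GI/$s$ waiting-time distribution. \emph{Queueing Systems} 36 (2000), 71--87.
\bibitem{W02} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\bibitem{ZBD} B. Zwart, S. Borst and K. D\c{e}bicki. Subexponential asymptotics of hybrid fluid and ruin models. \emph{Ann. Appl. Probab.} 15 (2005), 500--517.
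\bibitem{ZBM} B. Zwart, S. Borst and M. Mandjes. Exact asymptotics for fluid queues fed by multiple heavy-tailed on--off flows. \emph{Ann. Appl. Probab.} 14 (2004), 903--957.
\end{thebibliography}

\end{document}
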